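\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{A bridge number gap for the Berge conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Berge conjecture asserts that a knot in a lens space with an integral surgery to the 3-sphere is simple. We prove that for every $b$, and for a density one set of the homology classes of Berge types VII and VIII, such a knot is either simple or has bridge number greater than $b$. In these classes the conjecture would therefore follow from any uniform bound on the bridge number or on the grid index. The proof assumes no symmetry, and no relation between the slope $p$ and the genus $g$ beyond $p\ge 2g$.
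\end{abstract}

\maketitle

\section{Introduction}

The Berge conjecture predicts that a knot in a lens space with an integral surgery to $S^3$ is \emph{simple}, that is, has a grid diagram of index one. Baker, Grigsby and Hedden \cite{BGH} and Rasmussen \cite{Ra} proposed to detect this with knot Floer homology. Tovstopyat-Nelip \cite{TN} showed that it follows from the non-vanishing of four Legendrian invariants of a single grid diagram. These programs have to reach index one exactly. We show that in almost all homology classes of two of Berge's families, any bound on the index is enough.

All surgeries in this paper are integral. Let $K$ be a knot with a homology sphere surgery in a lens space $L$ of order $p$. We write $b(K)$ for its bridge number with respect to a Heegaard torus, and $g$ for its Seifert genus in that homology sphere. The \emph{class} of $K$ is the unit $k\in\Z/p$ with $\lk(u,K)=\pm k/p$, where $u$ is the core of a Heegaard solid torus. It is defined up to sign and inversion. Greene \cite{Gr} proved that if $K$ has an $S^3$ surgery then $(p,k)$ appears on Berge's list \cite{Be}. Apart from some sporadic families, the list consists of classes coming from knots in solid tori and of the two types
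\[
\text{(VII)}\quad k^2+k+1\equiv 0 \pmod p,\qquad\qquad \text{(VIII)}\quad k^2-k-1\equiv 0\pmod p .
\]

\begin{theorem}\label{thm:main}
For every integer $b$ and every irrational $\alpha\in(0,1)$ there is an $\epsilon>0$ with the following property. Let $K$ be a knot in a lens space of order $p$ with an $S^3$ surgery. Suppose that its class $k$ satisfies {\rm(VII)} or {\rm(VIII)} and that $|k/p-\alpha|<\epsilon$. Then either $K$ is simple or $b(K)>b$.
\end{theorem}

Order the solutions $(p,k)$, $0<k<p$, of either congruence by $p$. Density refers to this ordering.

\begin{corollary}\label{cor:density}
There are a function $\beta(p)\to\infty$ and a density one set of solutions of {\rm(VII)}, and likewise of {\rm(VIII)}, such that the Berge conjecture holds for every knot in one of these classes with $b(K)\le\beta(p)$.
\end{corollary}

A grid diagram of index $n$ exhibits an $n$-bridge position. It also determines Legendrian representatives $L_0$ of the knot and $L_1$ of its mirror, with $tb_\Q(L_0)+tb_\Q(L_1)=-n$ \cite[Section 2.4]{TN}. So the four non-vanishing conditions of \cite{TN} can be replaced by a coarse inequality:

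\begin{corollary}\label{cor:grid}
Let $K$ have an $S^3$ surgery and lie in one of the classes of Corollary \ref{cor:density}. If some grid diagram for $K$ has $tb_\Q(L_0)+tb_\Q(L_1)\ge-\beta(p)$, then $K$ has a grid diagram of index one.
\end{corollary}

Theorem \ref{thm:main} is a special case of a statement which does not mention the 3-sphere.

\begin{theorem}\label{thm:general}
Consider a sequence of hyperbolic knots $K$ in lens spaces, each having a homology sphere surgery and satisfying $p\ge 2g$. Suppose that $b(K)$ is bounded, and that
\[
k/p,\quad k^{-1}/p,\quad k^2/p,\quad k^{-2}/p
\]
converge in $\R/\Z$ to irrational numbers, the powers being taken in $\Z/p$. Then $b(K)\le 1$ for all but finitely many terms.
\end{theorem}

We do not prove the Berge conjecture. Our results leave open counterexamples of large bridge number, and they say nothing about the other Berge types or about classes with $k/p$ very near a fraction of small denominator. We also give no estimate for $\beta$.

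\subsection{Earlier work}
The closest earlier result is Baker's theorem \cite{Ba} that $b(K)\le1$ when $p\ge 4g-1$, which builds on work of Goda and Teragaito \cite{GT}. In general one only has Greene's inequality $2g-1\le p-2\sqrt{(4p+1)/5}$ for hyperbolic knots, and this is attained in type VIII \cite[Theorem 1.4]{Gr}. Li, Moriah and Pinsky \cite{LMP} proved the conjecture for knots of tunnel number one, and Schmalian and Sivek \cite{SS} for $g\le5$. A knot with $b(K)=b$ may have tunnel number $b$, so in large genus these results do not cover even $b(K)=2$. Baker, Gordon and Luecke bounded the bridge number of surgery duals for non-integral surgeries \cite{BGL1}. They also showed that for integral surgeries there is no such bound with respect to genus two splittings \cite{BGL2}.

As in \cite{Ba,GT}, we study the intersection of a Seifert surface with a Heegaard torus. The count in Lemma \ref{lem:ascents} is a form of the usual search for Scharlemann cycles (compare \cite{HM}), and it also appears in Chen's work on stable commutator length \cite{Ch}. Lemma \ref{lem:norm} is in the spirit of Calegari and Gordon \cite{CG}. The last step uses a sutured manifold theorem of Taylor \cite{Ta}.

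What is new is the way the torus is chosen. Instead of using thin position, we keep on the torus a curve whose slope is far from both meridians and which meets the Seifert surface $O(p)$ times. In Section \ref{sec:central} we show that such a curve survives the removal of a bridge. In Section \ref{sec:faces} we show that it forces every Scharlemann cycle to be long, and deduce that nearly all the edges at some vertex are parallel. In Section \ref{sec:bands} we use these edges to write $K$ as a band sum of the two cores, and we straighten the band.

\section{Topological preliminaries}

\subsection{Conventions}
Until Section \ref{sec:proofs}, $K\subset L$ stands for a sequence of knots as in Theorem \ref{thm:general}. We suppress the index; the symbols $O$, $o$ and $\to$ refer to the sequence. Note that $p\to\infty$. It suffices to show that every subsequence contains a knot with $b(K)\le1$, so we pass to subsequences freely.

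Let $M$ be the exterior of $K$ and $\Sigma\subset M$ a Seifert surface of minimal genus. It is incompressible, and $\partial\Sigma$ runs $p$ times along $K$ in the positive direction. Put
\[
m=\chi(\Sigma)+p=p-2g+1>0 .
\]
The \emph{degree} of a closed curve $\gamma\subset M$ is $\deg\gamma=\gamma\cdot\Sigma$, so that $\lk(\gamma,K)=\deg\gamma/p$ in $\Q/\Z$.

Let $T$ be a Heegaard torus, bounding solid tori $V_1,V_2$ with cores $u_1,u_2$. The class $[K]$ generates $H_1(L)$, and both $\lk(K,K)$ and $\lk(u_1,u_2)$ equal $\pm1/p$. So we may take $[u_1]=\pm k[K]$ and $[u_2]=\pm k^{-1}[K]$. For $\sigma\in H_1(T)$ let $w_i(\sigma)\in\Z$ be its winding number in $V_i$. Then
\begin{gather}
\deg\sigma\equiv\pm k\,w_1(\sigma)\equiv\pm k^{-1}w_2(\sigma)\pmod p,\label{eq:deg}\\
p\,|\sigma\cdot\sigma'|=|w_1(\sigma)w_2(\sigma')-w_2(\sigma)w_1(\sigma')|.\label{eq:int}
\end{gather}

\subsection{Graphs of intersection}
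Suppose that $T$ is transverse to $K$ and $\Sigma$, and let $t=|T\cap K|$. We regard $\Gamma=\Sigma\cap T$ as a graph on $T$ with $t$ \emph{vertices} of valence $p$, together with some \emph{circles}. The \emph{faces} are the pieces into which $T$ cuts $\Sigma$. Their boundaries consist of circles, edges, and \emph{corners}, which are arcs of $\partial\Sigma$. Each of the $t$ arcs of $K\smallsetminus T$ carries $p$ corners. Going around a meridian of the arc assigns them consecutive \emph{positions} in $\Z/p$.

A disk face with all its corners on one arc is a \emph{monogon} if it has one corner, and a \emph{Scharlemann face} of \emph{length} $n$ if it has $n\ge2$ corners.

Number the arcs $a_i$ consecutively along $K$, by any interval of $t$ integers. The oriented boundary of a face runs along a side of an edge from a corner on some $a_i$ to a corner on some $a_j$. Call this side an \emph{ascent} if $j>i$. A face is \emph{ordinary} if it is a disk with exactly one ascent.

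\begin{lemma}\label{lem:ascents}
Suppose that $t>0$, that there are no monogons, and that no circle bounds a disk in $\Sigma$. Let $N$ be the number of Scharlemann faces. Then $N\ge m$, and the faces which are not ordinary carry at most $2N$ ascents in total.
\end{lemma}

\begin{proof}
If one side of an edge runs from $a_i$ to $a_j$, then $i\equiv j\pmod 2$, and the other side runs from $a_{j-1}$ to $a_{i+1}$, with indices read cyclically. In particular no edge is a loop. The $p$ edges at the vertex between the last arc and the first carry no ascent, and every other edge carries exactly one. Let $A(F)$ be the number of ascents of a face $F$. Then $\sum A(F)=pt/2-p$ and $\sum\chi(F)=\chi(\Sigma)+pt/2$, so
\[
\sum_F\big(\chi(F)-A(F)\big)=m .
\]
The positive terms come from the Scharlemann faces, and each equals $1$. Hence $N\ge m$, and the other terms add up to $m-N$. A face which is neither Scharlemann nor ordinary has $A\le2(A-\chi)$.
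\end{proof}

\subsection{Surfaces in knot exteriors}
For a surface $S$, let $\chi_-(S)$ be the sum of $\max(0,-\chi)$ over its components.

We will use the following construction twice. Let $X$ be obtained from a 3-manifold $B$ by attaching a 2-handle along a separating curve $c\subset\partial B$. Let $Q\subset B$ be an oriented surface meeting $c$ in $2r$ points. Half of these points have each sign, so $Q$ extends by $r$ disjoint bands in the 2-handle to an oriented surface in $X$, of Euler characteristic $\chi(Q)-r$. We call this \emph{closing up} $Q$.

\begin{lemma}\label{lem:norm}
Let $J$ be a knot in a solid torus $V$, with nonzero winding number and not isotopic to the core. Let $S$ be an oriented surface in its exterior whose boundary on $\partial N(J)$ represents $n\lambda+s\mu$, where $\mu$ is the meridian and $\lambda$ a longitude. Then
\[
\chi_-(S)\ge\tfrac1{50}\min\big(|n|,\ \operatorname{dist}(s,n\Z)\big).
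\]
If the winding number is $\pm1$, then $\chi_-(S)\ge|n|/50$.
\end{lemma}

\begin{proof}
The exterior is irreducible with incompressible boundary. Let $Y$ be its JSJ piece containing $\partial N(J)$. The Thurston norm of the restriction of $[S]$ to $Y$ is at most $\chi_-(S)$. The filling $Y(\mu)$ has compressible boundary, since otherwise $\Z^2$ would inject into $\pi_1(V)$.

Suppose that $Y$ is hyperbolic, and measure lengths on the maximal cusp at $J$, which has area at least $\sqrt3/2$. We use two theorems of Agol \cite{Ag} and Lackenby \cite{La}. First, filling along a slope of length greater than $6$ leaves the boundary incompressible. So $\mu$ has length at most $6$, and $n\lambda+s\mu$ has length at least $|n|\sqrt3/12$. Second, the boundary of an essential surface has total length at most $6|\chi|$ on the cusp. Thus $\chi_-(S)\ge|n|\sqrt3/72\ge|n|/50$.

Suppose that $Y$ is Seifert fibered. It has at least two boundary components and contains no Klein bottle. It is not $T^2\times I$, as $J$ is not a core. So its base orbifold is orientable with Euler characteristic at most $-1/2$, and $\chi_-(S)$ is at least half the intersection number of $n\lambda+s\mu$ with the fiber. If the fiber is $\mu$, that number is $|n|$. Otherwise $Y(\mu)$ is Seifert fibered with compressible boundary, hence a solid torus. Then $J$ is a nontrivial cable, so its winding number is not $\pm1$. The fiber is $\lambda+j\mu$ for some $j$, and the intersection number is $|s-jn|$.
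\end{proof}

The next result is the special case of Taylor's theorem in which there is one suture. A \emph{$c$-boundary compressing disk} for $Q$ is a disk with interior disjoint from $Q$ whose boundary is the union of an arc in $Q$ and a subarc of $c$.

\begin{theorem}[Theorem 10.7 of \cite{Ta}]\label{thm:taylor}
Let $(B,c)$ be a taut sutured manifold whose boundary is divided by the single suture $c$ into two once-punctured tori. Let $X$ be obtained by attaching a 2-handle along $c$, with cocore $\tau$, and assume that $X$ is irreducible. Let $Q\subset B$ be an incompressible surface which meets $c$ transversely and nontrivially, has no $c$-boundary compressing disk, and has no sphere or disk component disjoint from $c$. If
\[
-2\chi(Q)<|Q\cap c|,
\]
then for every nonzero $y\in H_2(X,\partial X)$ the arc $\tau$ can be properly isotoped off a taut surface representing $\pm y$.
\end{theorem}

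\section{Central curves}\label{sec:central}

Define $\Phi_1,\Phi_2\colon H_1(T)\to\R^2$ by
\[
\Phi_1=(w_2/p,\ w_1),\qquad \Phi_2=(w_1/p,\ w_2).
\]
Their images are the lattices spanned by $(1,0)$ and, respectively, $(\pm k^2/p,1)$ and $(\pm k^{-2}/p,1)$. By hypothesis these converge to lattices with no nonzero vertical vector. By \eqref{eq:int}, each $\Phi_i$ carries the intersection form to the determinant, up to sign.

\begin{definition}
A sequence of nonzero classes $\sigma\in H_1(T)$ is \emph{central} if the directions of both $\Phi_1(\sigma)$ and $\Phi_2(\sigma)$ tend to the vertical.
\end{definition}

\begin{lemma}\label{lem:near}
If $\sigma$ is central, then $|w_i(\sigma)|\to\infty$ for $i=1,2$. Moreover any nonzero $s$ with $\sigma\cdot s=O(1)$ is central.
\end{lemma}

\begin{proof}
A bounded subsequence of $\Phi_i(\sigma)$ would give a vertical vector in the limit lattice. So $|\Phi_i(\sigma)|\to\infty$, which gives the first claim. The length of $\Phi_i(s)$ is bounded below and the determinant of $\Phi_i(\sigma)$ and $\Phi_i(s)$ is bounded. So the angle between the lines they span tends to zero.
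\end{proof}

For a curve $\sigma\subset T\smallsetminus K$ transverse to $\Gamma$, write $|\sigma|=|\sigma\cap\Gamma|$. Note that $|\deg\sigma|\le|\sigma|$.

\begin{definition}
A sequence of Heegaard tori $T$ is \emph{admissible} if $t$ is bounded and there is a central simple closed curve $\sigma\subset T\smallsetminus K$ with $|\sigma|=O(p)$.
\end{definition}

\begin{lemma}\label{lem:exists}
After passing to a subsequence, there is an admissible torus.
\end{lemma}

\begin{proof}
Let $b$ bound the bridge numbers. Choose a sweep-out of $L$ by Heegaard tori, from $u_1$ to $u_2$, each meeting $K$ in at most $2b$ points. Put $\Sigma$ in general position, with its $p$ sheets pointing downward at each maximum of $K$ and upward at each minimum.

On every regular level, $\Gamma$ contains an essential simple closed curve. Otherwise $H_1(T)$ would have a basis of curves missing $\Sigma$, contradicting \eqref{eq:deg}. Choose one such curve for each interval of regular levels. The first is the meridian of $V_1$ and the last is the meridian of $V_2$.

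Passing a critical point of $K$, or a local extremum of $\Sigma$, only adds or removes a component of $\Gamma$ lying in a disk. At a saddle, the curves on both sides are homotopic to closed paths in the critical graph. Each path passes at most once through each vertex and at most twice through the saddle. So consecutive curves have intersection number at most $2b+4$.

Let $s'$ be the first curve with $|w_1|\ge|w_2|$, and $s$ its predecessor. Suppose that neither has a central subsequence. Since $|w_1(s)|<|w_2(s)|$, the direction of $\Phi_2(s)$ tends to the vertical. So that of $\Phi_1(s)$ stays away from it: $p|w_1(s)|\le C|w_2(s)|$ for some constant $C\ge1$. It follows that $|w_2(s)|\ge p/C$, since $|w_2(s)|=p$ if $w_1(s)=0$. In the same way, $p|w_2(s')|\le C|w_1(s')|$ and $|w_1(s')|\ge p/C$. By \eqref{eq:int},
\[
p\,|s\cdot s'|\ge|w_2(s)w_1(s')|\,(1-C^2/p^2)\ge p^2/2C^2,
\]
which is absurd. So one of $s,s'$ is central along a subsequence. Pushing it off $\Gamma$ to one side gives a curve $\sigma$ with $|\sigma|\le2bp$.
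\end{proof}

The main point of this section is that $\sigma$ can be simplified with respect to a given edge. The argument is a step of the Euclidean algorithm.

\begin{lemma}\label{lem:cut}
Let $T$ be admissible, with curve $\sigma$, and let $e$ be an edge or a circle of $\Gamma$. After passing to a subsequence, there is a central simple closed curve $\sigma'$ which meets $e$ at most once and meets every edge and circle at most as often as $\sigma$ does.
\end{lemma}

\begin{proof}
If $e$ is a circle, delete from it a point not on $\sigma$. We may assume that $\sigma$ meets $e$. Cut $\sigma$ at these points and close up each piece along $e$. After a small perturbation this gives simple closed curves $\gamma_j$, each meeting $e$ at most once, with
\[
\sum[\gamma_j]=[\sigma],\qquad\sum|\gamma_j|\le|\sigma| .
\]
We show that one of them is central.

Collapsing a subarc of $e$ turns the $\gamma_j$ into loops which meet only at one point, so $|\gamma_i\cdot\gamma_j|\le1$. Up to sign, their nonzero classes therefore take at most three values. If there is one value, it is $\pm[\sigma]$ and we are done. Otherwise any two values form a basis of $H_1(T)$, and a third has coordinates $(\pm1,\pm1)$ in that basis. Discard the least frequent value if there are three. Represent the remaining two by curves $v,v'$ among the $\gamma_j$ having as few crossings with $\Gamma$ as possible. Then $[\sigma]=\alpha[v]+\alpha'[v']$, with
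\begin{equation}\label{eq:cost}
|\alpha|\,|v|+|\alpha'|\,|v'|\le2|\sigma|=O(p).
\end{equation}

Let $\theta\colon H_1(T)\to\Z$ be the homomorphism which agrees with $\deg$ on $v$ and $v'$. It agrees with $\deg$ modulo $p$ on every class, and its values on $\sigma$, $v$, $v'$ are $O(p)$. Fix $i$, and use $\Phi=\Phi_i$ to regard $\theta/p$ as a linear functional on $\R^2$. There is a class with $w_i=1$ and $\Phi$ bounded. On it, $\theta/p$ is $\pm k^{\pm1}/p$ modulo $1$, by \eqref{eq:deg}. Hence
\begin{equation}\label{eq:nonzero}
\text{the norm of the functional $\theta/p$ is bounded away from zero.}
\end{equation}

Suppose that $\Phi(v)$ and $\Phi(v')$ are both bounded. We may assume that they converge to a basis of the limit lattice, and neither limit is vertical. Since $\Phi(\sigma)$ is long and nearly vertical, $|\alpha|,|\alpha'|\to\infty$. By \eqref{eq:cost}, $|v|$ and $|v'|$ are $o(p)$, contradicting \eqref{eq:nonzero}.

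So we may assume that, say, $|\Phi(v)|\to\infty$ and that its direction converges. If the limit were not vertical, $\theta/p$ would be bounded on two vectors of unbounded length with distinct limiting directions. This again contradicts \eqref{eq:nonzero}. So the direction of $\Phi(v)$ tends to the vertical. As in Lemma \ref{lem:near}, so does that of $\Phi(v')$. This holds for $i=1,2$, and we take $\sigma'=v$.
\end{proof}

\begin{corollary}\label{cor:loops}
On an admissible torus, an essential curve which is a circle of $\Gamma$, or a union of two edges, is central.
\end{corollary}

\begin{proof}
Given any subsequence, apply Lemma \ref{lem:cut} once or twice, and then Lemma \ref{lem:near}.
\end{proof}

\begin{proposition}\label{prop:taut}
After passing to a subsequence, there is an admissible torus with $t>0$ constant, with no monogons, and with no circle bounding a disk in $\Sigma$.
\end{proposition}

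\begin{proof}
Among admissible tori along all subsequences, choose one for which $t$ is constant and as small as possible. If $t=0$, then some $V_i$ lies in $M$, and $\deg\sigma=w_i(\sigma)\deg u_i$. Here $|\deg u_i|/p$ is bounded below and $|w_i(\sigma)|\to\infty$, which contradicts $|\sigma|=O(p)$. So $t>0$.

Now minimize the number of circles, keeping $t$ and $[\sigma]$ fixed and not increasing $|\sigma|$. Suppose that for infinitely many terms a circle bounds a disk $\Delta\subset\Sigma$, which we take to be innermost. The circle is not a meridian of $V_1$ or $V_2$, by Corollary \ref{cor:loops}, so it bounds a disk $\Delta'\subset T$. Push $\sigma$ out of $\Delta'$ into a thin collar of its boundary. This does not increase $|\sigma|$. Replacing $\Delta'$ by a parallel copy of $\Delta$ gives an isotopic torus with fewer circles and no more vertices, a contradiction.

Suppose that infinitely many terms have a monogon, with edge $e$. By Lemma \ref{lem:cut} we may assume that $\sigma$ meets $e$ at most once. Push $\sigma$ off a disk neighborhood of $e$ and its two vertices. This adds at most $2p$ to $|\sigma|$. Now isotope $T$ across the monogon, moving only that neighborhood. The result is admissible and has $t-2$ vertices, a contradiction.
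\end{proof}

We fix such a torus from now on. Since $\Sigma$ is incompressible, no circle of $\Gamma$ bounds a disk in $T\smallsetminus K$.

\section{Scharlemann faces}\label{sec:faces}

Scharlemann faces exist by Lemma \ref{lem:ascents}. Let $f$ be one, of length $n$, with corners on the arc $a$. By the symmetry of our hypotheses we may assume that $a\subset V_1$. In the first three lemmas we ignore the other arcs of $K$.

Index the lifts of $a$ to the universal cover $\widetilde V_1$ by $\Z$, and choose a lift of $f$. The \emph{height} of a corner of $f$ is the index of the lift of $a$ on which it lies.

\begin{lemma}\label{lem:heights}
For suitable choices, the heights of the corners are $0,1,\dots,n-1$, and the corner of height $h$ has position $\pm kh\in\Z/p$.
\end{lemma}

\begin{proof}
Let $V'$ be $V_1$ with neighborhoods of $a$ and $f$ removed. It is connected, as a meridian of $a$ meets $f$ in $n$ points of the same sign. We recover $V_1$ by attaching to $V'$ a 1-handle dual to $f$ and a 2-handle dual to $a$. Let $\widetilde V'$ be the preimage of $V'$, and $\Lambda=\Z[z^{\pm1}]$. Then
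\[
H_1(\widetilde V_1,\widetilde V')\cong\Lambda/(P),\qquad P=\sum_{\text{corners}}z^{\pm\text{height}},
\]
with a fixed sign in the exponent. Since $\widetilde V_1$ is contractible, this module is also the reduced homology $\widetilde H_0(\widetilde V')$. If $\widetilde V'$ had infinitely many components, that would be free of rank one, whereas $P\ne0$. So $\widetilde V'$ has finitely many components, say $d$, and the module is $\Lambda/(1+z+\dots+z^{d-1})$. Comparing annihilators shows that the heights are $d=n$ consecutive integers.

Join two corners by an arc in $f$, and close it up by an arc on a meridian of $a$. The winding number of this loop is the difference of the heights, and its degree is the difference of the positions. Now use $[u_1]=\pm k[K]$.
\end{proof}

Since $k/p$ tends to an irrational number, any $j$ consecutive multiples of $k/p$ become equidistributed in $\R/\Z$ whenever $j\to\infty$. (Split them into blocks of a fixed large length.) In particular, the positions of $j\to\infty$ corners of consecutive heights leave gaps of size $o(p)$, and only $o(j)$ of them lie in any interval of size $o(p)$.

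Each edge of $f$ follows one corner and precedes another. Its \emph{step} is the height of the second minus the height of the first. This is the winding number in $V_1$ of the loop formed by $a$ and the edge. Two edges of $f$ are \emph{parallel} if together they bound a disk in $T$; the disk may contain other vertices. There are at most four parallel classes. The corners followed by the edges of one class are consecutive in the cyclic order of the corners of $f$. We call the interval of positions from the first to the last of them the \emph{span} of the class.

\begin{lemma}\label{lem:main}
We have $n\to\infty$. One parallel class has step $\pm1$ and span of size $p-o(p)$. The other classes contain $o(n)$ edges.
\end{lemma}

\begin{proof}
Parallel edges have equal steps. Two non-parallel edges form an essential curve whose winding number $w_1$ is the difference of their steps. By Corollary \ref{cor:loops} and Lemma \ref{lem:near}, this difference tends to infinity in absolute value. The steps are nonzero and sum to zero, so non-parallel edges exist. Since each step is less than $n$ in absolute value, $n\to\infty$.

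We may assume that the step $\delta$ of each class is constant or satisfies $|\delta|\to\infty$. By the above, at most one is constant. If $\delta>0$, none of the $\delta$ highest corners is followed by an edge of the class, so their positions lie outside its span. If $\delta<0$, the same holds for the $|\delta|$ lowest corners. Hence a class with $|\delta|\to\infty$ has span of size $o(p)$.

The gaps between consecutive corners also have size $o(p)$. So there is a class with constant step $\delta$, and the complement of its span is an interval $I$ of size $o(p)$. Only $o(n)$ corners lie in $I$. If $|\delta|\ge2$, then $I$ contains two corners of consecutive heights. Their positions differ by $\pm k$, contradicting the fact that $k/p$ has a nonzero limit in $\R/\Z$.
\end{proof}

Call this the \emph{main} class. Let $R\subset T$ be the disk formed by its edges, the bigons between consecutive ones, and the two endpoints of $a$. Let $U_0$ be the union of $a$ and a main edge, pushed into $V_1$.

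\begin{lemma}\label{lem:core}
The knot $U_0$ is a core of $V_1$.
\end{lemma}

\begin{proof}
Its exterior in $V_1$ is obtained from $V_1\smallsetminus N(a\cup R)$ by attaching a 2-handle along the boundary of a neighborhood of $R$ in $T$. The disk $f$ meets this curve in $2n'$ points, where $n'=o(n)$ counts the edges outside the main class. Closing up $f$ gives a connected surface with $\chi=1-n'$ which meets a meridian of $U_0$ algebraically $n$ times. Since $U_0$ has winding number $\pm1$, Lemma \ref{lem:norm} shows that it is a core.
\end{proof}

The disk $R$ may contain other vertices, so the main edges need not be parallel in $M$. We now remove this difficulty.

\begin{definition}
A \emph{band} is an embedded rectangle $\rho\subset M$ with two opposite sides on distinct meridians of $\partial M$, which meets $\Sigma$ transversely in arcs joining those two sides. Its \emph{width} is the number of these arcs. Any of the arcs, together with either of the two arcs of $K$ between the meridians, forms a knot. These are the two \emph{knots of} $\rho$.
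\end{definition}

\begin{proposition}\label{prop:band}
There is a band of width $p-o(p)$, one of whose knots is isotopic to $u_1$ or $u_2$.
\end{proposition}

\begin{proof}
Applying Lemma \ref{lem:main} to a shortest Scharlemann face shows that $N=o(p)$, since there are only $pt$ corners in all.

Number the arcs $a_i$ by $-t/2<i\le t/2$, with $a_0=a$. For $0\le i<t/2$, let $x_i$ be the initial vertex of $a_{-i}$ and $y_i$ the terminal vertex of $a_i$. This lists all the vertices; we say that $x_i$ and $y_i$ have \emph{level} $i$. An \emph{$i$-edge} is an edge joining $x_i$ to $y_i$. We claim the following for each $i$.

\smallskip
\emph{There are $p-o(p)$ $i$-edges, each joined by a strip of $i$ bigon faces, with corners on $a_{\pm1},\dots,a_{\pm i}$, to a $0$-edge lying in $R$.}
\smallskip

Each bigon of $R$ between consecutive main edges occupies $o(p)$ positions at $y_0$, and fewer than $t$ of these bigons contain vertices. All the edges in the remaining bigons are $0$-edges. This proves the claim for $i=0$.

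Assume the claim up to level $i$, where $i+1<t/2$. Call an edge \emph{stray} if it has an endpoint of some level $l\le i$ but is not an $l$-edge. There are $o(p)$ stray edges. One side of each $i$-edge is an ascent from $a_{-i-1}$ to $a_{i+1}$. By Lemma \ref{lem:ascents}, for all but $o(p)$ of the $i$-edges the face on this side is ordinary, and distinct edges give distinct ordinary faces. The corners of such a face have indices
\[
i+1=j_1\ge j_2\ge\dots\ge j_q=-i-1 .
\]
Suppose that $q>2$. If $j_2>-i-1$, the edge between the first two corners joins $y_{i+1}$ to a vertex of level at most $i$. If $j_2=-i-1$, the edge between the second and third corners joins $x_i$ to $x_{i+1}$. In both cases the face has a stray edge, so there are only $o(p)$ such faces. The others are bigons whose second edge is an $(i+1)$-edge. As $t$ is constant, the claim follows by induction.

If $R$ contains no other vertex, put $R'=R$. Otherwise some vertex of level $i>0$ lies in a bigon between consecutive main edges. Then so do the other vertex of level $i$ and all the $i$-edges. These edges and the bigons between them form a smaller disk. If that disk contains another vertex, repeat the argument inside it.

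We end with a disk $R'$ which contains just two vertices $x_i,y_i$, and $p-o(p)$ edges between them. It contains no circles, so $\rho=R'\cap M$ is a band of width $p-o(p)$. By the claim, one of its edges is joined by a strip of bigons to a $0$-edge in $R$. Sliding across this strip carries $U_0$ to the knot of $\rho$ containing $a$. Lemma \ref{lem:core} finishes the proof.
\end{proof}

\section{Wide bands}\label{sec:bands}

Let $\rho$ be given by Proposition \ref{prop:band}. Among bands whose arcs are isotopic to those of $\rho$, choose one of maximal width, and rename it $\rho$. Write its width as $p-r$, so that $r=o(p)$.

The set $H=N(K)\cup N(\rho)$ is a handlebody of genus two. The rectangle $\rho$ and the two meridian disks at its ends form a disk which separates $H$ into two solid tori. Their cores $U$ and $J$ are the knots of $\rho$, where $U$ is isotopic to $u_1$ or $u_2$, and $[U]+[J]=[K]$. Let $c$ be the boundary of the separating disk, and put $B=L\smallsetminus H$. Attaching a 2-handle to $B$ along $c$ gives the exterior $X$ of $U\cup J$. The knot $K$ is a band sum of $U$ and $J$ along the cocore $\tau$.

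The surface $Q=\Sigma\cap B$ is $\Sigma$ cut along $p-r$ arcs. It crosses $c$ in $r$ points of one sign at one end of $\rho$, and in $r$ points of the other sign at the other end. Thus
\begin{equation}\label{eq:Q}
\chi(Q)=m-r,\qquad|Q\cap c|=2r .
\end{equation}

\begin{proposition}\label{prop:hopf}
We have $X\cong T^2\times I$.
\end{proposition}

\begin{proof}
Regard $J$ as a knot in the solid torus $V=L\smallsetminus N(U)$. The linking number
\[
\lk(J,K)=\lk(K,K)-\lk(U,K)=(\pm1\pm k^{\pm1})/p
\]
tends to an irrational number. In particular $[J]\ne0$, so $J$ has nonzero winding number in $V$, and $\partial X$ is incompressible.

Close up $Q$ to a surface $S\subset X$, with $\chi(S)=m-2r$. A boundary curve of $Q$ which misses $c$ runs coherently along $U$ or $J$, and so is essential in $\partial X$. Therefore components of $Q$ which miss $c$ are not disks. At most $r$ components meet $c$, so $S$ has at most $r$ disk components, and $\chi_-(S)\le3r=o(p)$.

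The boundary of $S$ runs $p$ times along each of $U$ and $J$. On $\partial N(J)$ write it as $p\lambda+s\mu$. Intersecting $S$ with $\lambda$ gives $s/p=\pm\lk(J,U+J)=\pm\lk(J,K)$ in $\Q/\Z$. So $\operatorname{dist}(s,p\Z)/p$ is bounded away from zero. By Lemma \ref{lem:norm}, $J$ is a core of $V$.
\end{proof}

So far we have used the inequality $m>0$ only to find a Scharlemann face and to bound errors by $o(p)$. The next step uses it exactly.

\begin{proposition}\label{prop:vertical}
We have $b(K)\le1$.
\end{proposition}

\begin{proof}
We check the hypotheses of Theorem \ref{thm:taylor}. The arc $\tau$ joins the two components of $\partial X$, so $B$ is irreducible. The curve $c$ bounds no disk in $B$, since that would give a sphere in $X$ meeting $\tau$ once. It follows that the two punctured tori in $\partial B$ are incompressible and norm minimizing, so $(B,c)$ is taut.

The surface $Q$ is incompressible because $\Sigma$ is. We saw that no component missing $c$ is a disk. In particular $r>0$, as otherwise $\chi(Q)=m>0$. The subarc of $c$ in a $c$-boundary compressing disk would join consecutive points of $Q\cap c$ of opposite sign, so it would run along one of the two free sides of $\rho$. Adding the disk to $\rho$ would increase its width, contrary to our choice. Finally, by \eqref{eq:Q},
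\[
-2\chi(Q)=2r-2m<2r=|Q\cap c| .
\]

A taut surface in $T^2\times I$ which represents a nonzero multiple of the class of a vertical annulus contains a spanning annulus of that slope. Theorem \ref{thm:taylor} therefore gives spanning annuli $A_1,A_2\subset B$ whose slopes have intersection number one. Non-separating simple closed curves in a once-punctured torus are determined by their slopes. So we can isotope $\partial A_1$ and $\partial A_2$ to meet once in each punctured torus. Then $A_1\cap A_2$ consists of one spanning arc and some inessential circles, and we remove the circles using irreducibility. Cutting $X$ along $A_1\cup A_2$ leaves a ball $D^2\times I$ containing $\tau$. Hence $\tau$ is a vertical arc, possibly with a local knot.

Let $Z\subset M$ be the exterior of $\tau$ in this ball, and suppose that it is a nontrivial knot exterior. Its meridian $c$ bounds a disk in $L\smallsetminus Z$ which meets $K$ twice, with opposite signs. So $\partial Z$ is not parallel to $\partial M$. Since $M$ is hyperbolic, $\partial Z$ compresses in $M\smallsetminus Z$. It must compress along $c$, which is the only slope that is null-homologous in $L\smallsetminus Z$. The union of $Z$ with a neighborhood of the compressing disk is a ball in $M$, and it remains a ball if $Z$ is replaced by the exterior of the unknot. Thus removing the local knot does not change $(L,K)$ up to homeomorphism, and we may assume that $\tau$ is vertical.

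The middle torus of $X$ is now a Heegaard torus meeting $K$ in two points. On each side, $K$ follows $\tau$ to the core, runs once around, and returns. This arc is parallel to the torus across a vertical annulus cut along $\tau$. So $K$ is in 1-bridge position.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proofs}

Propositions \ref{prop:taut}, \ref{prop:band}, \ref{prop:hopf} and \ref{prop:vertical} show that every sequence as in Theorem \ref{thm:general} has a subsequence with $b(K)\le1$. This proves Theorem \ref{thm:general}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose not. Then there is a sequence of non-simple knots $K$ with $S^3$ surgeries, with $b(K)\le b$ and $k/p\to\alpha$, all satisfying the same congruence. These knots are hyperbolic, by the classification of lens space surgeries on torus and satellite knots \cite{Mo,BL,Wu}. Greene's inequality gives $p\ge2g$. Modulo $p$ we have
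\begin{align*}
\text{(VII)}&\qquad k^2\equiv k^{-1}\equiv-k-1,\quad k^{-2}\equiv k,\\
\text{(VIII)}&\qquad k^2\equiv k+1,\quad k^{-1}\equiv k-1,\quad k^{-2}\equiv2-k .
\end{align*}
So the four ratios in Theorem \ref{thm:general} tend to $\pm\alpha$, and eventually $b(K)\le1$. Such a knot has tunnel number at most one, so its dual in $S^3$ is doubly primitive \cite{LMP}. The dual of a doubly primitive knot is simple \cite[Theorem 2]{Be}, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:density}]
Fix one of the two congruences. Let $E_b$ be the set of solutions $(p,k)$ which are the class of a non-simple knot with an $S^3$ surgery and bridge number at most $b$. By Theorem \ref{thm:main}, every limit of ratios $k/p$ along a sequence of distinct elements of $E_b$ is rational. These limits form a compact countable set, which can be covered by finitely many open intervals of arbitrarily small total length. The intervals contain all but finitely many of the ratios.

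Hooley \cite{Ho} proved that the ratios $k/p$, where $k$ runs over the roots modulo $p$ of a fixed irreducible primitive integer polynomial of degree at least two, are equidistributed when ordered by $p$. Hence $E_b$ has density zero.

Choose $P_1<P_2<\cdots$ so that, for both congruences and all $P\ge P_b$, the set $E_b$ contains a proportion less than $1/b$ of the solutions with $p\le P$. Put $\beta(p)=b$ for $P_b\le p<P_{b+1}$, and $\beta(p)=1$ for $p<P_1$. Since the sets $E_b$ increase with $b$, the solutions $(p,k)\in E_{\beta(p)}$ have density zero.
\end{proof}

Corollary \ref{cor:grid} follows at once.

\begin{remark}
The bound on $b(K)$ is used to bound the number of vertices, and hence the number of times we apply Lemma \ref{lem:cut} and the number of steps in the induction of Proposition \ref{prop:band}. Each application of the lemma may bring $\sigma$ closer to a meridian, and we have no control over an unbounded number of them. Section \ref{sec:bands} makes no use of the bound.
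\end{remark}

\end{document}
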